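# Skew-symmetric distributions and Fisher information – the orders of singularity in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fisher information of a skew-symmetric family can be singular at symmetry. For smooth univariate families, the singularity is known to slow the rate for skewness to $n^{1/4}$, $n^{1/6}$ or $n^{1/8}$. General multivariate results concern only the rank of the information matrix. We prove that, in every dimension, the rate at symmetry is never worse than $n^{1/8}$, and never worse than $n^{1/4}$ unless the kernel has an independent Gaussian component. The underlying inequality holds for all kernels and all skewing functions, without smoothness or moment conditions. For smooth families we determine the exact rate $n^{1/(2r)}$. The possible values of $r$ are precisely $1$, $2$ and the rational numbers in $[3,4]$; the rate $n^{1/7}$ occurs in the plane. Finally, no polynomial rate holds uniformly near symmetry in general: for Gaussian kernels with unspecified skewing function, the minimax rate for location is $\sqrt{\log n}$.

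## 1. Introduction

A simple way to model asymmetry is to multiply a symmetric density by a factor that moves mass between $z$ and $-z$. The prototype is Azzalini's [3] skew-normal density $2\phi(z)\Phi(\delta z)$. The general construction, due to Azzalini and Capitanio [4] and Wang *et al.* [19], gives the laws $P_\vartheta$, $\vartheta=(\mu,\Sigma,\delta)$, with densities

$$
x\mapsto 2(\det\Sigma)^{-1/2}f\big(\Sigma^{-1/2}(x-\mu)\big)\,\Pi\big(\Sigma^{-1/2}(x-\mu),\delta\big),\qquad x\in\mathbb R^k. \tag{1.1}
$$

The ingredients are:

(a) a location $\mu\in\mathbb R^k$, a positive definite scatter $\Sigma$ with symmetric root $\Sigma^{1/2}$, and a skewness parameter $\delta\in\mathbb R^k$;

(b) a *kernel* $f$, that is, a probability density with $f(z)=f(-z)>0$;

(c) a *skewing function* $\Pi$ with values in $[0,1]$, such that $\Pi(z,\delta)+\Pi(-z,\delta)=1$ and $\Pi(z,0)=1/2$.

At a symmetric point $\vartheta_0=(\mu_0,\Sigma_0,0)$, a small amount of skewness may imitate a change of location, and the Fisher information is then singular. Azzalini [3] noticed this for the skew-normal family, where $\delta$ is estimated at rate $n^{1/6}$ (Chiogna [6]; see Rotnitzky *et al.* [16] for the general theory when the rank drops by one). Ley and Paindaveine [12] determined the rank for skewing functions of the form $G(\delta'z)$. Hallin and Ley [8] treated general $\Pi$. Their main result, Proposition 3.1, relates the loss of rank to a link between $f$ and $\Pi$. The corresponding question on the torus was recently studied by Schutte *et al.* [17].

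The rank does not say how severe a singularity is. Hallin and Ley [9] settled that question for $k=1$, assuming higher-order smoothness and that the even $\delta$-derivatives of $\Pi$ vanish at $0$. They found that singularities are simple, double or triple, with rates $n^{1/4}$, $n^{1/6}$ and $n^{1/8}$, and that the last two require a Gaussian kernel. For $k>1$, Amengual *et al.* [1, 2] developed tests for information matrices of nullity greater than one and applied them to the skew-normal family. We know of no bound on the severity, and no classification, for general multivariate families (1.1).

This paper provides both. Let $d_H$ denote Hellinger distance, and put

$$
D(\varepsilon):=\inf\{d_H(P_{\mu,\Sigma,\delta},P_{\vartheta_0}):\ |\delta|=\varepsilon,\ \mu\text{ and }\Sigma\text{ arbitrary}\}.
$$

We say that the family has *order* $r$ at $\vartheta_0$ if $D(\varepsilon)\asymp\varepsilon^r$ as $\varepsilon\to0$. The corresponding rate is $n^{1/(2r)}$. Our results are the following.

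1. Under the first-order assumptions of [8] alone, $D(\varepsilon)\ge c\varepsilon^4$ in every dimension. If the kernel has no independent Gaussian component, then $D(\varepsilon)\ge c\varepsilon^2$. Both bounds come from an inequality with sharp exponents that requires no regularity (Proposition 3.1).
2. For smooth families, the order exists and is determined by explicit polynomials of degree at most three (Propositions 4.1 and 4.2). The set of orders that occur is exactly $\{1,2\}\cup([3,4]\cap\mathbb Q)$ (Proposition 4.3). Under the parity condition of [9], it reduces to $\{1,2,3,4\}$.
3. These rates at symmetric points cannot be made uniform over their neighbourhoods. For Gaussian kernels, the best uniform rate for location is logarithmic (Proposition 5.1).

We also point out that Proposition 3.1 of [8] needs an amendment when $k>1$.

Section 2 explains the idea for $k=1$. Section 3 treats arbitrary kernels and Section 4 smooth families, each with examples. Section 5 derives the statistical rates, and Section 6 concludes.

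## 2. The univariate setup

This section is motivation only. Let $Z$ have density $f$, and let $\xi$ be an independent random sign. The even part of $2f\Pi$ is $f$, whatever $\Pi$ is; this is the classical invariance property of skew-symmetric laws [4, 19]. So if $2f\Pi$ is close to the law of $m+bZ$, then

$$
Z\ \text{ is close in law to }\ bZ+\xi m. \tag{2.1}
$$

The skewing function has disappeared from the problem.

Suppose that $Z$ has variance one and fourth cumulant $c_4$. Matching the variances in (2.1) gives $b^2=1-m^2$. The fourth cumulants then differ by

$$
c_4(1-b^4)+2m^4=2c_4m^2+(2-c_4)m^4,
$$

which is never $o(m^4)$. This suggests the bound $4$ on the order.

Iterating (2.1) about $m^{-2}$ times approximates an Ornstein–Uhlenbeck process. An error $o(m^2)$ in (2.1) should therefore make $f$ stationary for that process, hence Gaussian.

To turn these remarks into proofs, we replace moments by smooth test functions. In higher dimensions we must also handle degenerate Ornstein–Uhlenbeck processes and the linear symmetries of $f$.

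## 3. The multivariate setup: arbitrary kernels

### 3.1. A universal inequality

Throughout, $Z$ has density $f$ and characteristic function $\hat f$. Let $\mathcal S$ be the set of measurable odd functions $s:\mathbb R^k\to[-1,1]$. Write $Q_s$ for the law with density $(1+s)f$. For any $k\times k$ matrix $B$, write $F_{m,B}$ for the law of $m+BZ$.

We use the Hellinger distance $d_H=\|\sqrt p-\sqrt q\|_{L^2}$, the total variation distance $d_{TV}$, and

$$
d(P,Q):=\sup\{|P(A)-Q(A)|:\ A\text{ an intersection of }k\text{ closed half-spaces}\}.
$$

All three are invariant under invertible affine maps, and $d\le d_{TV}\le d_H$. For $\chi\in\mathcal D:=C_c^\infty(\mathbb R^k)$, integration by parts gives

$$
\Big|\int\chi\,\mathrm d(P-Q)\Big|\le\|\partial_1\cdots\partial_k\chi\|_{L^1}\,d(P,Q). \tag{3.1}
$$

By invariance, each distance between $P_\vartheta$ and $P_{\vartheta_0}$ equals the same distance between $Q_{s_\delta}$ and $F_{m,B}$, where

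$$
s_\delta:=2\Pi(\cdot,\delta)-1,\qquad m:=\Sigma^{-1/2}(\mu_0-\mu),\qquad B:=\Sigma^{-1/2}\Sigma_0^{1/2}. \tag{3.2}
$$

A *Gaussian splitting* of $f$ is a decomposition $\mathbb R^k=\mathcal U\oplus\mathcal W$, with $\mathcal U\ne\{0\}$, such that the two components of $Z$ are independent and the one in $\mathcal U$ is Gaussian. Such a splitting exists if and only if $f(z)=\phi(z_1)g(z_2,\dots,z_k)$ in some linear coordinates. Set

$$
\kappa:=4\ \text{ if } f \text{ has a Gaussian splitting},\qquad \kappa:=2\ \text{ otherwise}.
$$

The next two assumptions are implied by Assumptions (B1) and (B2$^+$) of [8].

**Assumption (A1).** The kernel is differentiable and, with $\varphi_f:=-\nabla f/f$, the matrix $\mathcal I_f:=\mathrm E[\varphi_f\varphi_f'(Z)]$ is finite and invertible.

**Assumption (A2).** For every $z$, the map $\delta\mapsto\Pi(z,\delta)$ is differentiable at $0$, with gradient $\psi(z)$. The matrix $\mathrm E[\psi\psi'(Z)]$ is finite and invertible.

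**Proposition 3.1.** *For every kernel $f$ there is $c>0$ such that the following hold for all $s\in\mathcal S$, $m\in\mathbb R^k$ and $B\in\mathbb R^{k\times k}$.*

*(i) $d(Q_s,F_{m,B})\ge c\min(1,|m|)^\kappa$.*

*(ii) If (A1) holds, then $\rho(Q_s,F_{m,B})\ge c\,\rho(Q_s,Q_0)^\kappa$, for both $\rho=d$ and $\rho=d_{TV}$.*

**Corollary 3.1.** *Under (A1) and (A2), there are $c,\varepsilon_0>0$ such that*

$$
d_{TV}(P_{\mu,\Sigma,\delta},P_{\mu_0,\Sigma_0,0})\ge c|\delta|^\kappa
$$

*for all $|\delta|\le\varepsilon_0$ and all $\mu,\Sigma,\mu_0,\Sigma_0$. If moreover $s_\delta=2\delta'\psi+o(|\delta|)$ in $L^1(f)$, the same holds for $d$.*

The proof uses three lemmas. The first reduces the problem to a local one. Let $\mathbb G$ be the set of matrices $B$ such that $BZ$ has the law of $Z$.

**Lemma 3.1.** *The set $\mathbb G$ is a compact group. If $d(Q_{s_n},F_{m_n,B_n})\to0$, then $m_n\to0$ and $\operatorname{dist}(B_n,\mathbb G)\to0$.*

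**Proof.** Reflecting through the origin and averaging shows that $B_nZ+\xi m_n$ converges in law to $Z$. Hence $\cos(t'm_n)\hat f(B_n't)\to\hat f(t)$ locally uniformly.

Fix a ball $\mathcal T$ centred at $0$ on which $\hat f\ge3/4$. For large $n$, both $|\cos(t'm_n)|$ and $|\hat f(B_n't)|$ are at least $1/2$ on $\mathcal T$. The first fact bounds $m_n$. The second bounds $B_n$, because $\hat f$ vanishes at infinity. The same argument bounds $\mathbb G$. This set is closed, and its elements are invertible because $Z$ has a density, so it is a compact group.

Any limit point $(m,B)$ satisfies $\hat f(t)=\cos(t'm)\hat f(B't)$. Therefore

$$
\hat f(t)=\hat f\big((B')^Nt\big)\prod_{j<N}\cos(t'B^jm),\qquad N\ge1. \tag{3.3}
$$

No cosine in (3.3) vanishes on $\mathcal T$, so $|t'B^jm|<\pi/2$ there. Since $\cos x\le e^{-x^2/2}$ on that range, $\sum_j(t'B^jm)^2<\infty$ for $t\in\mathcal T$. Thus $B^jm\to0$.

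If $m\neq0$, it follows that $B$ has an eigenvalue of modulus less than one. Then $(B')^jt\to0$ geometrically for some real $t\ne0$. By (3.3), $t'Z$ has the law of the bounded variable $\sum_j\xi_j\,t'B^jm$, where the $\xi_j$ are independent signs. This contradicts $f>0$. Hence $m=0$ and $B\in\mathbb G$. ∎

For a matrix $C$ and a symmetric matrix $M$, define the generalized function

$$
L(C,M):=\tfrac12\sum_{i,j}M_{ij}\partial_i\partial_jf-\operatorname{div}(f\,Cz).
$$

It acts on test functions by

$$
L(C,M)\chi=\mathrm E\big[(CZ)'\nabla\chi(Z)+\tfrac12\operatorname{tr}(M\nabla^2\chi(Z))\big].
$$

The $L(C,M)$ form a finite-dimensional space $\mathcal L$ of even tempered distributions, on which we fix a norm. We shall often use the following elementary fact.

**(F)** On a finite-dimensional space of distributions, every norm is equivalent to $T\mapsto\max_i|T\chi_i|$ for some finite family of $\chi_i\in\mathcal D$. If the distributions are even, the $\chi_i$ can be chosen even.

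The second lemma is a version of the classical description of stationary laws for linear stochastic equations (Dym [7]; Zakai and Snyders [20]). We include a proof.

**Lemma 3.2.** *Suppose that $L(C,uu')=0$.*

*(i) If $u=0$, then $e^{\tau C}\in\mathbb G$ for all real $\tau$.*

*(ii) If $u\ne0$, let $\mathcal U$ and $\mathcal W$ be the spectral subspaces of $C$ for the eigenvalues with negative and nonnegative real part, respectively. Then $u\in\mathcal U$, and $\mathcal U\oplus\mathcal W$ is a Gaussian splitting. Moreover, $\partial_u^4f\notin\mathcal L$.*

**Proof.** Taking Fourier transforms gives $(C't)'\nabla\hat f=\frac12(u't)^2\hat f$ in the sense of distributions. Put $V_\tau:=\int_0^\tau e^{aC}uu'e^{aC'}\mathrm da$. Then $\hat f(e^{\tau C'}t)e^{-t'V_\tau t/2}$, as a distribution in $t$, has zero derivative in $\tau$. By continuity,

$$
\hat f(t)=\hat f(e^{\tau C'}t)\,e^{-t'V_\tau t/2}\qquad\text{for all }t,\tau. \tag{3.4}
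$$

This proves (i).

Since $\hat f\ge3/4$ near $0$, (3.4) shows that $V_\tau$ increases to a finite limit $V$ as $\tau\to\infty$. So $\int_0^\infty|e^{aC}u|^2\mathrm da<\infty$. Hence $u\in\mathcal U$, and the range of $V$ lies in $\mathcal U$.

By (3.4) and Lévy's continuity theorem, $e^{\tau C}Z$ converges in law to some $Y$, and $Z$ is distributed as $Y$ plus an independent $N(0,V)$ vector. The $\mathcal U$-component of $e^{\tau C}Z$ tends to zero, so $Y\in\mathcal W$ almost surely. This gives the splitting.

The Gaussian component is nondegenerate on $\mathcal U$, because $Z$ has a density. We may therefore choose linear coordinates in which $f=\phi(z_1)g(z_2,\dots,z_k)$ and $u$ lies on the first axis. The definition of $\mathcal L$ does not depend on the linear coordinates. Each element of $\mathcal L$ is now $\phi(z_1)$ times a polynomial of degree at most two in $z_1$, with coefficients that are distributions in the other variables. For $\partial_u^4f$, the corresponding polynomial has degree four. ∎

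Let $\mathfrak g$ be the linear space $\{C:L(C,0)=0\}$.

**Lemma 3.3.** *Let $\mathcal C$ be a linear space of matrices with $\mathcal C\cap\mathfrak g=\{0\}$. Then $d(Q_s,F_{m,I+C})\gtrsim|m|^\kappa$, uniformly over $s\in\mathcal S$ and over $(m,C)$ in a neighbourhood of $0$ in $\mathbb R^k\times\mathcal C$.*

**Proof.** Write $\Delta:=d(Q_s,F_{m,I+C})$. For even $\chi\in\mathcal D$, put

$$
\Gamma_\chi(m,C):=\mathrm E\chi(Z+CZ+m)-\mathrm E\chi(Z).
$$

Since $\int\chi\,\mathrm dQ_s=\mathrm E\chi(Z)$, (3.1) gives $|\Gamma_\chi|\lesssim\Delta$. The function $\Gamma_\chi$ is even in $m$. It is smooth near $0$, because only a bounded set of values of $Z$ contributes. Taylor's formula gives

$$
\Gamma_\chi(m,C)=L(C,mm')\chi+L_2(m,C)\chi+O\big((|C|+|m|^2)^3\big), \tag{3.5}
$$

where, with all derivatives evaluated at $Z$,

$$
L_2(m,C)\chi:=\mathrm E\big[\tfrac12D^2\chi(CZ,CZ)+\tfrac12D^3\chi(CZ,m,m)+\tfrac1{24}\partial_m^4\chi\big].
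$$

By (F), $\|L(C,mm')\|\lesssim\Delta+|C|^2+|m|^4$. On $\mathcal C$ we have $|C|\lesssim\|L(C,0)\|$. For small $(m,C)$ we deduce

$$
|C|\lesssim\Delta+|m|^2,\qquad\|L(C,mm')\|\lesssim\Delta+|m|^4. \tag{3.6}
$$

Suppose the lemma fails. Then there are $s_n$ and $(m_n,C_n)\to0$ with $m_n\ne0$ and $\Delta_n=o(|m_n|^\kappa)$. By (3.6), along a subsequence,

$$
m_n/|m_n|\to u,\qquad C_n/|m_n|^2\to A,\qquad L(A,uu')=0.
$$

Lemma 3.2 yields a Gaussian splitting. If $\kappa=2$, this is already a contradiction.

Let $\kappa=4$. Since $\partial_u^4f\notin\mathcal L$, there is an even $\chi\in\mathcal D$ that is annihilated by all of $\mathcal L$ and satisfies $\mathrm E\partial_u^4\chi(Z)=1$. Dividing (3.5) by $|m_n|^4$ and passing to the limit gives $L_2(u,A)\chi=0$.

Now let $\mathcal A:=(Az)'\nabla+\frac12\partial_u^2$. Direct differentiation gives

$$
\mathcal A^2\chi=D^2\chi(Az,Az)+D^3\chi(Az,u,u)+\tfrac14\partial_u^4\chi+(A^2z)'\nabla\chi+D^2\chi(Au,u).
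$$

Also $\mathrm E\mathcal A^2\chi(Z)=L(A,uu')(\mathcal A\chi)=0$. Consequently

$$
0=L_2(u,A)\chi+\tfrac1{12}\mathrm E\partial_u^4\chi(Z)+\tfrac12L(A^2,Auu'+uu'A')\chi=\tfrac1{12},
$$

a contradiction. ∎

**Proof of Proposition 3.1.** If (i) fails, there is a sequence with $m_n\ne0$ and $d(Q_{s_n},F_{m_n,B_n})=o(\min(1,|m_n|)^\kappa)$. By Lemma 3.1, $m_n\to0$ and a subsequence of $B_n$ converges to an element of $\mathbb G$. Multiplying $B$ on the right by an element of $\mathbb G$ does not change $F_{m,B}$, so we may assume $B_n\to I$.

Let $\mathcal C$ be a complement of $\mathfrak g$. By the inverse function theorem, $B_n=(I+C_n)e^{A_n}$ with $C_n\in\mathcal C$, $A_n\in\mathfrak g$ and $C_n\to0$. Lemma 3.2(i) gives $F_{m_n,B_n}=F_{m_n,I+C_n}$. This contradicts Lemma 3.3.

For (ii), we may assume that $\Delta:=\rho(Q_s,F_{m,B})$ is small. Then $B^{-1}$ is bounded by Lemma 3.1, and $|m|\lesssim\Delta^{1/\kappa}$ by (i). By reflection, $\rho(Q_{-s},F_{-m,B})=\Delta$. Under (A1), $\nabla f$ is integrable, so

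$$
\rho(Q_s,Q_0)=\tfrac12\rho(Q_s,Q_{-s})\le\Delta+\tfrac12d_{TV}(F_{m,B},F_{-m,B})\le\Delta+|B^{-1}m|\int|\nabla f|\lesssim\Delta^{1/\kappa}.\qquad∎
$$

**Proof of Corollary 3.1.** If $\delta_n\to0$ and $\delta_n/|\delta_n|\to v$, Fatou's lemma gives

$$
\liminf_n\, d_{TV}(Q_{s_{\delta_n}},Q_0)/|\delta_n|\ge\mathrm E|v'\psi(Z)|>0.
$$

Hence $d_{TV}(Q_{s_\delta},Q_0)\gtrsim|\delta|$. Under the $L^1$ expansion the same holds for $d$, since $v\mapsto\sup_A|\int_Av'\psi f|$ is a norm. Now apply (3.2) and Proposition 3.1(ii). ∎

### 3.2. Some examples

Both exponents are sharp. Let $p$ be the density of $F_{m,B}$, let $p_e$ be its even part, and take $s:=p/p_e-1\in\mathcal S$. Then

$$
\int|(1+s)f-p|=\int(1+s)|f-p_e|=\int|f-p_e|,
$$

an identity also used by Pozza *et al.* [15].

If $f$ has integrable second derivatives and $B=I$, the last integral is $O(|m|^2)$.

If $f=\phi(z_1)g(z_2,\dots,z_k)$, take $m=te_1$ and $B=\operatorname{diag}(\sqrt{1-t^2},1,\dots,1)$. Then

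$$
p/f=1+tz_1-\tfrac13t^3(z_1^3-3z_1)+O(t^4)\quad\text{in }L^2(f),
$$

so the integral is $O(t^4)$, whatever $g$ is.

In both cases, along a fixed direction of $m$, (3.1) with a suitable odd test function gives $d(Q_s,Q_0)\gtrsim|m|$. So the exponent is sharp in both parts of Proposition 3.1.

## 4. The multivariate setup: smooth families

### 4.1. The order of a singularity

In this section, $\|\cdot\|$ is the norm of $L^2(f)$. Under (A1) and (A2), define

$$
\Lambda(u,v):=2v'\psi-u'\varphi_f,\qquad\mathcal N:=\ker\Lambda,\qquad\mathcal V:=\operatorname{range}\Lambda\subset L^2(f).
$$

Both components of a nonzero element of $\mathcal N$ are nonzero. The information matrix for $(\mu,\delta)$ at $\vartheta_0$ is the Gram matrix of $(\Sigma_0^{-1/2}\varphi_f,2\psi)$. Its rank is therefore $2k-\dim\mathcal N$, as observed in [8].

Proposition 3.1 of [8] goes further. For rank $k$, it asserts that $f\propto e^{-a\Psi}$ for a scalar $a$, where $\nabla\Psi=\psi$. This can fail when $k>1$. Take the standard bivariate normal kernel and $\Pi(z,\delta)=\Phi(\delta_1z_1+2\delta_2z_2)$. The rank is $2$, but $\Psi$ is a multiple of $z_1^2+2z_2^2$. The scalar must be replaced by a matrix: the rank is $k$ exactly when $\varphi_f=A\psi$ almost everywhere for some matrix $A$. We work directly with $\mathcal N$, and need no primitive of $\psi$.

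Exact orders require stronger assumptions.

**Assumption (A1$^+$).** In addition to (A1), $f$ is of class $C^4$, and

$$
\omega(z):=1+(1+|z|)\sum_{j=1}^4|D^jf(z)/f(z)|^{1/j}
$$

belongs to $L^8(f)$.

**Assumption (A2$^+$).** In addition to (A2),

$$
\|s_\delta-2\delta'\psi-T_2(\delta)-T_3(\delta)\|=O(|\delta|^4),
$$

where $T_j$ is a homogeneous polynomial of degree $j$ in $\delta$ with coefficients in $L^2(f)$.

Gaussian kernels and all Student kernels satisfy (A1$^+$). The coefficients of $T_j$ are necessarily odd in $z$. The parity condition of [9] corresponds to $T_2=0$.

Fix $\vartheta_0$, and use the coordinates $m$ and $C:=B-I$ of (3.2). The matrix $C$ ranges over a neighbourhood of $0$ in

$$
\mathcal C_0:=\{S\Sigma_0^{1/2}:S=S'\}.
$$

This is the space of self-adjoint maps for the inner product $\langle x,y\rangle_0:=x'\Sigma_0^{1/2}y$. A nonzero self-adjoint map generates an unbounded group, so $\mathcal C_0\cap\mathfrak g=\{0\}$ by Lemmas 3.1 and 3.2(i).

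Define an even and an odd function of $z$ by

$$
\mathcal E(m,C):=\frac{L(C,mm')}f,\qquad
\mathcal O(m,\delta):=\Lambda(m,\delta)+T_2(\delta)+T_3(\delta)-\frac{\partial_m^3f}{3f}.
$$

Both are polynomials in the parameters, with coefficients in $L^2(f)$.

**Proposition 4.1.** *Under (A1$^+$) and (A2$^+$), for $\vartheta$ near $\vartheta_0$,*

$$
d(P_\vartheta,P_{\vartheta_0})\asymp d_H(P_\vartheta,P_{\vartheta_0})\asymp N(m,C,\delta):=\|\mathcal E(m,C)\|+\|\mathcal O(m,\delta)\|+|m|^4.
$$

Let $\mathcal U_0$ be the union of the spaces $\mathcal U$ over all Gaussian splittings $\mathcal U\oplus\mathcal W$ that are orthogonal for $\langle\cdot,\cdot\rangle_0$. Put

$$
\mathcal N^*:=\{(u,v)\in\mathcal N\setminus\{0\}:\ u\in\mathcal U_0,\ T_2(v)\in\mathcal V\}.
$$

**Proposition 4.2.** *Under (A1$^+$) and (A2$^+$), the family has an order $r$ at $\vartheta_0$, and $r\in\{1,2\}\cup([3,4]\cap\mathbb Q)$. More precisely:*

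*(i) $r=1$ if and only if $\mathcal N=\{0\}$.*

*(ii) $r\ge3$ if and only if $\mathcal N^*\neq\emptyset$.*

*(iii) If $T_2=0$, then $r$ is an integer, and $r=4$ if and only if some $(u,v)\in\mathcal N^*$ satisfies*

$$
T_3(v)+\tfrac13(u'\varphi_f)^3\in\mathcal V. \tag{4.1}
$$

*(iv) If $\dim\mathcal N\le1$, in particular if $k=1$, then $r$ is an integer.*

**Proof of Proposition 4.1.** The maps $C\mapsto L(C,0)$ on $\mathcal C_0$, $m\mapsto m'\varphi_f$ and $\delta\mapsto\delta'\psi$ are injective. Hence, near the origin,

$$
|C|\lesssim\|\mathcal E\|+|m|^2,\qquad|\delta|\lesssim\|\mathcal O\|+|m|,\qquad|m|\lesssim\|\mathcal O\|+|\delta|. \tag{4.2}
$$

It follows that

$$
\eta:=|m|^4+|C|^2+|\delta|^4+|m|\,\|\mathcal E\|\ \lesssim\ |m|^4+o(1)\big(\|\mathcal E\|+\|\mathcal O\|\big). \tag{4.3}
$$

*Lower bound.* For any $\chi\in\mathcal D$, Taylor's formula gives

$$
\mathrm E\chi(Z+CZ+m)-\mathrm E\chi(Z)=L(C,mm')\chi+\mathrm E\big[\partial_m\chi+D^2\chi(CZ,m)+\tfrac16\partial_m^3\chi\big]+O(\eta).
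$$

Moreover,

$$
\mathrm E\big[D^2\chi(CZ,m)+\tfrac12\partial_m^3\chi\big]=L(C,mm')(\partial_m\chi)=O(|m|\,\|\mathcal E\|).
$$

We substitute this in the expansion, integrate by parts and use (A2$^+$), to obtain

$$
\int\chi\,\mathrm d(Q_{s_\delta}-F_{m,I+C})=\int\chi\,(\mathcal O-\mathcal E)f+O(\eta). \tag{4.4}
$$

The functions $\mathcal O$ and $\mathcal E$ are orthogonal and range over a fixed finite-dimensional space. By (F) and (3.1), $\|\mathcal E\|+\|\mathcal O\|\lesssim d(P_\vartheta,P_{\vartheta_0})+\eta$. Together with (4.3) and Proposition 3.1(i), this gives $N\lesssim d(P_\vartheta,P_{\vartheta_0})$.

*Upper bound.* Put $\theta:=(m,C)$, and let $p_\theta$ be the density of $F_{m,I+C}$. Then $\sqrt{p_\theta(z)}=|\det B|^{-1/2}\sqrt{f(y)}$, with $y=B^{-1}(z-m)$. For small $\theta$, its $\theta$-derivatives of order $j\le4$ are bounded by a constant times $\omega(y)^j\sqrt{f(y)}$. Taylor's formula with integral remainder and Minkowski's inequality give

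$$
\|\sqrt{p_\theta/f}-U\|=O(|\theta|^4),\qquad U:=1+U_1+U_2+U_3.
$$

Here $U_j$ is a homogeneous polynomial of degree $j$ in $\theta$, and $|U_j|\le\beta^j$, where $\beta:=K|\theta|\omega$ for a constant $K$.

Let $W$ be the part of $U^2$ of degree at most three in $\theta$. Its coefficients lie in $L^2(f)$, and $p_\theta/f-W=O(|\theta|^4)$ in $L^1(f)$. Hence (4.4) also holds with $\mathcal O-\mathcal E$ replaced by

$$
\Xi:=1+2\delta'\psi+T_2(\delta)+T_3(\delta)-W.
$$

By (F), $\|\Xi-(\mathcal O-\mathcal E)\|\lesssim\eta$. So $\|1+s_\delta-W\|\lesssim N$, by (4.3).

Where $\beta\le1/4$, we have $U\ge1/2$, and thus

$$
|\sqrt{1+s_\delta}-U|\le2|1+s_\delta-U^2|\le2|1+s_\delta-W|+O(\beta^4).
$$

Where $\beta>1/4$, the left-hand side is at most $\sqrt2+1+\beta+\beta^2+\beta^3=O(\beta^4)$. Since $\|\beta^4\|=O(|\theta|^4)=O(\eta)$, we conclude that $d_H(P_\vartheta,P_{\vartheta_0})\lesssim N$. ∎

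**Proof of Proposition 4.2.** The matrix $B$ in (3.2) is self-adjoint and positive for $\langle\cdot,\cdot\rangle_0$. The only nonnegative self-adjoint element of the compact group $\mathbb G$ is $I$. By Lemma 3.1, $d(P_\vartheta,P_{\vartheta_0})$ is therefore bounded away from zero when $(m,C)$ lies outside a given small closed ball $\mathcal B$ about $0$. Consequently,

$$
D(\varepsilon)\asymp\min\{N(m,C,\delta):(m,C)\in\mathcal B,\ |\delta|=\varepsilon\}. \tag{4.5}
$$

The same holds if $d$ replaces $d_H$ in the definition of $D$.

By (4.2), the minimum lies between multiples of $\varepsilon^4$ and $\varepsilon$. It is a semialgebraic function of $\varepsilon$, by the Tarski–Seidenberg theorem. A positive semialgebraic function is asymptotic at $0^+$ to $c\varepsilon^r$, with $c>0$ and $r$ rational [5, Chapters 2 and 3]. Thus $r$ exists and lies in $[1,4]\cap\mathbb Q$.

Write $w=(m,\delta)$ and $J(w):=T_3(\delta)-\partial_m^3f/(3f)$. To prove $r\ge j$, it suffices to find a path $(w(t),C(t))\to0$ with $|\delta(t)|\asymp t$ along which $N=O(t^j)$.

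(i) If $\mathcal N=\{0\}$, then $\|\mathcal O\|\gtrsim|w|$, so $r=1$. Otherwise, take $0\ne w_1\in\mathcal N$. The path $(tw_1,0)$ shows that $r\ge2$.

(ii) We first claim that, for $u\ne0$,

$$
u\in\mathcal U_0\iff L(A,uu')=0\ \text{ for some }A\in\mathcal C_0. \tag{4.6}
$$

The implication from right to left is Lemma 3.2, since the spectral subspaces of a self-adjoint map are orthogonal. For the converse, use $\langle\cdot,\cdot\rangle_0$-orthonormal coordinates adapted to the splitting, and let $V$ be the covariance of the Gaussian component. Let $A$ vanish on $\mathcal W$, and on $\mathcal U$ let it be the symmetric solution of $AV+VA=-uu'$. Then $(At)'\nabla\hat f=\frac12(u't)^2\hat f$, which means $L(A,uu')=0$.

Suppose that $r>2$, and let $(w_\varepsilon,C_\varepsilon)$ attain the minimum in (4.5). By (4.2), along a sequence $\varepsilon\to0$,

$$
w_\varepsilon/\varepsilon\to w_1=(u,v),\qquad|v|=1,\qquad C_\varepsilon/\varepsilon^2\to A. \tag{4.7}
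$$

Since $N=o(\varepsilon^2)$, we get $\Lambda w_1=0$ and $L(A,uu')=0$. Projecting $\mathcal O/\varepsilon^2$ on $\mathcal V^\perp$ gives $T_2(v)\in\mathcal V$. So $w_1\in\mathcal N^*$.

Conversely, let $w_1=(u,v)\in\mathcal N^*$. Take $A$ from (4.6), and choose $w_2$ with $\Lambda w_2=-T_2(v)$. The path $(tw_1+t^2w_2,t^2A)$ gives $r\ge3$. This proves (ii) and excludes $2<r<3$.

(iii) Let $T_2=0$ and $r>3$. In (4.7), projecting $\mathcal O/\varepsilon^3$ on $\mathcal V^\perp$ gives $J(w_1)\in\mathcal V$. Conversely, if $w_1\in\mathcal N^*$ and $J(w_1)=-\Lambda w_3$, the path $(tw_1+t^3w_3,t^2A)$ gives $r=4$. For $u\in\mathcal U_0$, differentiating the Gaussian factor gives

$$
\partial_u^3f/f=-(u'\varphi_f)^3+3(u'\mathcal I_fu)\,u'\varphi_f.
$$

So $J(w_1)\in\mathcal V$ is equivalent to (4.1).

(iv) Let $\dim\mathcal N=1$ and $r>3$. In (4.7) we have $\Lambda w_\varepsilon=O(\varepsilon^2)$. Hence $w_\varepsilon=tw_1+t^2w_{2,\varepsilon}$, with $t/\varepsilon\to1$ and $w_{2,\varepsilon}$ bounded. Since $\mathcal E=o(t^3)$, it follows that $C_\varepsilon=t^2A+t^3A_{2,\varepsilon}$, with $A_{2,\varepsilon}$ bounded. Pass to limits $w_2=(u_2,v_2)$ and $A_2$ along a subsequence. Expanding $\mathcal E$ and $\mathcal O$ gives

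$$
L(A_2,uu_2'+u_2u')=0,\qquad\Lambda w_2+T_2(v)=0,\qquad DT_2(v)v_2+J(w_1)\in\mathcal V.
$$

Write the last expression as $-\Lambda w_3$. The path $(tw_1+t^2w_2+t^3w_3,\ t^2A+t^3A_2)$ gives $r=4$. ∎

### 4.2. Further examples

First consider $\Pi(z,\delta)=G(\delta'z)$, where $G$ has a bounded fourth derivative and $G'(0)\ne0$. Assume (A1$^+$) and $\mathrm E|Z|^8<\infty$. Then

$$
\psi=G'(0)z,\qquad T_2=0,\qquad T_3(v)=\tfrac13G'''(0)(v'z)^3.
$$

The information is singular exactly when $u'\varphi_f$ is linear for some $u\ne0$, that is, when $f$ has a Gaussian splitting; compare [12]. For $0\ne(u,v)\in\mathcal N$, the elements of $\mathcal V$ are affine along lines of direction $u$, whereas $(v'z)^3$ is not. Proposition 4.2 gives the following table.

| Kernel and skewing function | Order | Rate |
|---|---|---|
| No Gaussian splitting | 1 | $n^{1/2}$ |
| A Gaussian splitting, but no orthogonal one | 2 | $n^{1/4}$ |
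| An orthogonal one, and $G'''(0)\ne-8G'(0)^3$ | 3 | $n^{1/6}$ |
| An orthogonal one, and $G'''(0)=-8G'(0)^3$ | 4 | $n^{1/8}$ |

The logistic distribution function satisfies the equality in the last row, and $\Phi$ does not.

Unlike the rank, the order can depend on the scatter. Take $f(z)=\phi(z_1)g(z_2)$ with $g$ logistic, and $G=\Phi$. The only Gaussian splitting is given by the coordinate axes. So the order is $3$ if $\Sigma_0$ is diagonal, and $2$ otherwise.

The next family of examples has no univariate counterpart.

**Proposition 4.3.** *Let $f$ be standard normal on $\mathbb R^k$, and let $p$ be an integer with $1\le p<k$. There is a real-analytic skewing function satisfying (A2$^+$) whose order at every symmetric point is $3+p/k$. Hence the set of orders, over all dimensions, is exactly $\{1,2\}\cup([3,4]\cap\mathbb Q)$.*

**Proof.** Let $R=(R_1,\dots,R_l)$ be a polynomial map on $\mathbb R^k$ with only quadratic and cubic terms. Let $h_j$ be the Hermite polynomial of degree $2j+3$, and set

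$$
s_\delta(z):=\tanh\Big(\delta'z+\sum_{j=1}^lR_j(\delta)h_j(z_1)\Big).
$$

Since $|\tanh y-y+y^3/3|\lesssim|y|^5$, Assumption (A2$^+$) holds, and

$$
\mathcal O=\sum_jR_j(\delta)h_j(z_1)+\delta'z-\tfrac13(\delta'z)^3-(1+|m|^2)m'z+\tfrac13(m'z)^3.
$$

The $h_j(z_1)$ are orthogonal to each other and to all cubic polynomials. So $\|\mathcal O\|\gtrsim|R(\delta)|$.

For $m=(1-|\delta|^2)\delta$, the terms outside the sum add up to $O(|\delta|^5)$. By (4.6) and (4.2), some $C=O(|m|^2)$ makes $\mathcal E$ vanish. Thus (4.5) becomes

$$
D(\varepsilon)\asymp\varepsilon^4+\min_{|\delta|=\varepsilon}|R(\delta)|.
$$

Write $\delta=(x_0,\dots,x_{k-1})$ and put $x_k:=x_0^2$. Take as components of $R$

$$
x_ix_{j+1}-x_{i+1}x_j\quad(0\le i<j\le k-1),\qquad\text{and}\qquad x_0^2x_p.
$$

On the curve $x_j=\lambda^{k+j}$, $\lambda\downarrow0$, we have $|\delta|\sim\lambda^k$ and $|R|=\lambda^{3k+p}$. Hence $r\ge3+p/k$.

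If this inequality were strict, there would be points with $|\delta|=\varepsilon\to0$ and $|R(\delta)|=o(\varepsilon^{3+p/k})$. The components with $i=j-1$ give $x_j^2=x_{j-1}x_{j+1}+o(\varepsilon^2)$. Descending from $x_k=o(\varepsilon)$, we find $x_j=o(\varepsilon)$ for all $j\ge1$. Thus $|x_0|\sim\varepsilon$.

Put $y_j:=x_j/x_0$. The components with $i=0$ give $y_{j+1}=y_1y_j+o(\varepsilon)$, so $y_j=y_1^j+o(\varepsilon)$ for $j\le k$. Since $y_k=x_0$, we obtain $|y_1|\sim\varepsilon^{1/k}$, and then $|x_0^2x_p|\sim\varepsilon^{3+p/k}$. This is a contradiction.

The integer orders occur in the table above. ∎

For $k=2$, the construction gives $R(\delta)=(\delta_1^3-\delta_2^2,\ \delta_1^2\delta_2)$ and $r=7/2$.

## 5. Consistency rates

### 5.1. At symmetry

Let $\mathbb P_n$ be the empirical law of $n$ independent observations from $P$. The sets defining $d$ form a Vapnik–Chervonenkis class. Hence $\mathrm E\,d(\mathbb P_n,P)\le K_kn^{-1/2}$ for every $P$, with $K_k$ depending only on $k$ [18, Sections 2.6 and 2.14].

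A *minimum distance estimator* $\hat P$ minimizes $d(\mathbb P_n,\cdot)$ over the model, up to $1/n$. It satisfies $d(\hat P,P)=O_P(n^{-1/2})$, uniformly over the model. By the *semiparametric model* we mean the laws $P_{\mu,\Sigma,s}$ of $\mu+\Sigma^{1/2}Y$, where $Y\sim Q_s$ and $s\in\mathcal S$ is arbitrary. Two hypotheses are *distinguishable* if some sequence of tests has both maximal error probabilities tending to zero.

**Corollary 5.1.** *Let $\varepsilon_0>0$ be small enough, and let $\varepsilon_n\downarrow0$.*

*(i) For any kernel, the minimum distance estimator in the semiparametric model satisfies $\hat\mu-\mu_0=O_P(n^{-1/(2\kappa)})$ under $P_{\vartheta_0}$.*

*(ii) Under all the hypotheses of Corollary 3.1, the hypotheses $\delta=0$ and $\varepsilon_n\le|\delta|\le\varepsilon_0$, with $\mu$ and $\Sigma$ unrestricted in both, are distinguishable if $n\varepsilon_n^{2\kappa}\to\infty$.*

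*(iii) Under (A1$^+$) and (A2$^+$), the hypotheses $\vartheta=\vartheta_0$ and $\varepsilon_n\le|\delta|\le\varepsilon_0$ are distinguishable if and only if $n\varepsilon_n^{2r}\to\infty$. The minimum distance estimator over $|\delta|\le\varepsilon_0$ satisfies $\hat\delta=O_P(n^{-1/(2r)})$ under $P_{\vartheta_0}$.*

**Proof.** Part (i) follows from Proposition 3.1(i), since Lemma 3.1 shows that $\hat\Sigma$ is bounded in probability.

Suppose two hypotheses are at $d$-distance at least $a_n$, with $\sqrt n\,a_n\to\infty$. They are distinguished by the test that rejects when $\mathbb P_n$ is farther than $a_n/2$ from the null. With Corollary 3.1 and (4.5) for $d$, this gives (ii) and the sufficiency in (iii). The bound on $\hat\delta$ also follows from (4.5) for $d$.

If $n\varepsilon_n^{2r}$ is bounded along a subsequence, there are alternatives with $d_H^2=O(1/n)$ along it. The affinities $(1-d_H^2/2)^n$ of the product laws then stay away from zero, so the hypotheses are not distinguishable. ∎

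### 5.2. Near symmetry

One might hope that $n^{1/8}$ is also a uniform estimation rate near symmetry. It is not, even for smooth families with $T_2=0$. A gap between pointwise and minimax rates is known for finite mixtures (Heinrich and Kahn [10]), where both rates are polynomial. Here the minimax rate is logarithmic.

The semiparametric model with Gaussian kernel was studied by Ma *et al.* [13]. Our use of the real part of the characteristic function follows Potgieter and Genton [14].

**Proposition 5.1.** *Let $f$ be standard normal on $\mathbb R^k$.*

*(i) There is an absolute constant $c>0$ such that, whenever $a:=|\Sigma_1^{-1/2}(\mu_2-\mu_1)|>0$,*

$$
d(P_{\mu_1,\Sigma_1,s_1},P_{\mu_2,\Sigma_2,s_2})\ge c\,e^{-\pi^2/a^2}.
$$

*Hence the minimum distance estimator satisfies $\Sigma^{-1/2}(\hat\mu-\mu)=O_P((\log n)^{-1/2})$, uniformly over the semiparametric model.*

*(ii) There is a skewing function satisfying (A2$^+$), with $T_2=0$, such that the points $\vartheta_\pm:=(\mp te_1,I,\pm te_1)$ satisfy*

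$$
d_{TV}(P_{\vartheta_+},P_{\vartheta_-})=O\big(e^{-\pi^2/(32t^2)}\big),\qquad t\downarrow0.
$$

*For $t=\frac12(\log n)^{-1/2}$, every estimator of $\mu$ or of $\delta$ therefore has error at least $t$, with probability at least $\frac12-o(1)$, at one of these two points.*

**Proof.** (i) Call the two laws $P_1$ and $P_2$, and their distance $\Delta$. Let $Y$ be the coordinate of $\Sigma_1^{-1/2}(X-\mu_1)$ in the direction of $\Sigma_1^{-1/2}(\mu_2-\mu_1)$. Under $P_1$, $|Y|$ is the modulus of a standard normal variable. Under $P_2$, $|Y-a|$ is the modulus of a centred normal variable. With $\lambda:=\pi/a$, it follows that

$$
\mathrm E_1\cos\lambda Y=e^{-\lambda^2/2},\qquad\mathrm E_2\cos\lambda Y=-\mathrm E_2\cos\lambda(Y-a)<0.
$$

Put $b:=\lambda+3$. The function $\cos(\lambda\min(|y|,b))$ has total variation at most $2b\lambda$. Also $P_1(|Y|>b)\le e^{-b^2/2}$ and $P_2(|Y|>b)\le e^{-b^2/2}+2\Delta$. Thus

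$$
e^{-\lambda^2/2}\le(2b\lambda+4)\Delta+4e^{-b^2/2}.
$$

The last term is at most $\frac12e^{-\lambda^2/2}$, so $\Delta\ge ce^{-\lambda^2}$.

(ii) Define

$$
s_\delta(z):=\int_{|\delta||y|\le\pi/4}\tanh(\delta'z+i|\delta|y)\,\phi(y)\,\mathrm dy.
$$

On the strip $|\operatorname{Im}\zeta|\le\pi/4$, we have

$$
|\tanh\zeta|\le1,\qquad|\cosh\zeta|^2\ge\tfrac12,\qquad|\tanh\zeta-\zeta+\zeta^3/3|\lesssim|\zeta|^5.
$$

So $s_\delta$ is real, belongs to $\mathcal S$, and satisfies

$$
s_\delta(z)=\delta'z-\tfrac13(\delta'z)^3+|\delta|^2\delta'z+O\big(|\delta|^5(1+|z|)^5\big).
$$

This gives (A2$^+$) with $T_2=0$.

Under $\vartheta_\pm$, the last $k-1$ coordinates are standard normal and independent of the first. The first has density $p(\pm x)$, where $p(x):=\phi(x+t)\{1+s_{te_1}((x+t)e_1)\}$. Put $h:=\pi/(4t)$. Using $1+\tanh\zeta=e^\zeta/\cosh\zeta$, we find

$$
p(x)=\frac{e^{-x^2/2}}{2\pi i}\int_{t-ih}^{t+ih}\frac{e^{\zeta^2/2}}{\cosh(t(x+\zeta))}\,\mathrm d\zeta+O\big(e^{-h^2/2}\phi(x+t)\big).
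$$

By Cauchy's theorem, we may move the segment of integration to the imaginary axis. The two horizontal sides contribute $O(e^{-h^2/2}\phi(x))$. The main term becomes

$$
\phi(x)\int_{-h}^h\frac{\phi(y)}{\cosh(t(x+iy))}\,\mathrm dy,
$$

which is even in $x$. Therefore $\int|p(x)-p(-x)|\,\mathrm dx=O(e^{-h^2/2})$, as claimed.

For $t=\frac12(\log n)^{-1/2}$, the two $n$-fold product laws are at total variation distance $O(n^{1-\pi^2/8})=o(1)$. Their values of $\mu$, and of $\delta$, are $2t$ apart. The last assertion follows. ∎

## 6. Final comments

The bound $n^{1/8}$ and the special role of the Gaussian law, found in [9] for smooth univariate families, hold in every dimension. Both come from the even part of the density, which does not depend on the skewing function.

The list of three singular rates extends to $k>1$ under the parity condition, or when the rank drops by only one. In general, the order is governed by a polynomial system, much as in Ho and Nguyen's [11] analysis of finite mixtures, and every rational value between $3$ and $4$ occurs.

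We have not determined which fractional orders occur in a given dimension, beyond those in Proposition 4.3. Nor have we derived the limit law of the maximum likelihood estimator at a point of fractional order.
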